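# A two-point maximum principle for supersonic expansion round a corner

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lai and Sheng constructed global self-similar potential flows of a nonconvex gas expanding round a corner into vacuum, under lists of inequalities on the Mach number and the wall angle. We remove all of their numbered angle hypotheses when the corner fan reaches vacuum. When it does not, we replace them by a weaker one-sided condition. In particular, for a polytropic gas with $1<\gamma<3$, the problem has a global solution for every supersonic speed and every wall angle. The proof replaces invariant regions by a maximum principle for pairs of points.

## 1. Results

### 1.1 The problem

Consider
$$\rho_t+\operatorname{div}(\rho\nabla\Phi)=0,\qquad \Phi_t+\tfrac12|\nabla\Phi|^2+h=0$$
in the sector $\sigma_w<\arg x<\pi$, with the slip condition on both walls. Here $\sigma_w\in(-\pi,0)$ is the angle of the ramp, written $\theta_w-\pi$ in [LS]. Initially the second quadrant contains gas with velocity $(u_0,0)$ and specific volume $\tau_0$, and the rest is vacuum.

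Put $X=x/t$, $\Phi=t(\varphi+|X|^2/2)$, $\mathbf u=\nabla\Phi$ and $W=\mathbf u-X=\nabla\varphi$. Then
$$\operatorname{div}(\rho W)+2\rho=0,\qquad \varphi+\tfrac12|W|^2+h=0.\tag{1}$$

By a *global solution* we mean a piecewise smooth self-similar weak solution such that:

- $|W|$ exceeds the sound speed $c$ throughout the gas;
- all shocks satisfy the Oleinik–Liu entropy condition;
- the vacuum boundary consists of finitely many Lipschitz graphs, on which $\rho$ and the normal component of $W$ vanish.

The pressure $p(\tau)$ is smooth, with $p_\tau<0$. Primes denote derivatives in $z=\log\tau$, and $e(\theta)=(\cos\theta,\sin\theta)$. With the fundamental derivative $\mathcal G=-\tau p_{\tau\tau}/(2p_\tau)$, we have $c'=(1-\mathcal G)c$ and $h'=-c^2$.

We allow $p$ to be convex or of the type considered in [LS]. In the latter case $p_\tau$ tends to $-\infty$ at the left end of its domain and to $0$ at infinity. Moreover, $p_{\tau\tau}$ is negative on an interval $(\tau_1^i,\tau_2^i)$ and positive outside its closure.

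For such pressures we use the following fact ([L]; see [LS, Propositions 3.2–3.3]). There are $\tau_1^e<\tau_1^i$ and a continuous function $\psi:[\tau_1^e,\tau_2^i)\to(\tau_2^i,\infty)$ such that the jump from $\tau$ to $\psi(\tau)$ is an admissible shock. Its normal flow speed is $c(\psi(\tau))$ behind and $N(\tau)=c(\psi(\tau))\tau/\psi(\tau)$ in front. One has $N(\tau)\ge c(\tau)$, with equality only at $\tau_1^e$.

The global existence theorems of [LS] concern three cases.

- **I. Two fans.** Here $p_{\tau\tau}>0$ on $[\tau_0,\infty)$. Put $z_1=\log\tau_0$ and $N=c(\tau_0)$.
- **II. Two shock–fan waves.** Here $\tau_1^e\le\tau_0<\tau_2^i$. Put $z_1=\log\psi(\tau_0)$ and $N=N(\tau_0)$.
- **III. Two fan–shock–fan waves.** Here $\tau_0$ is slightly less than $\tau_1^e$.

We assume $u_0>N$ and

**(E)** $\mathcal G$ is nondecreasing on $[z_1,\infty)$ and tends to $(\gamma+1)/2$, where $1<\gamma<3$.

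This is (E1)–(E2) of [LS], with the monotonicity stated on the range where their proofs use it. Their (E3) is not needed. Normalize $h(\infty)=0$ and set
$$\Lambda(z)=\arccos(1-\mathcal G(z)).$$
This function is positive and nondecreasing, with limit $\Lambda_\infty\in(\pi/2,\pi)$.

In cases I and II, define $0<\delta_1\le\omega<\pi/2$ by
$$\cos\omega=\frac N{u_0},\qquad \tan\frac{\delta_1}2=\frac{N}{c(z_1)}\tan\frac\omega2 .$$
The Prandtl–Meyer fan at the corner has velocity $\bar{\mathbf u}(z)=c\,e(\bar a)+\bar R\,e(\bar a+\frac\pi2)$ on the ray $\arg X=\bar a(z)+\frac\pi2$, where
$$\bar R\bar a'=-\mathcal Gc,\quad \bar R\bar R'=\mathcal Gc^2,\quad \bar a(z_1)=-\omega,\quad \bar R(z_1)=u_0\sin\omega.\tag{2}$$
Thus $\bar{\mathbf u}'=c\,e(\bar a)$. The flow angle $\bar\sigma=\bar a+\arctan(\bar R/c)$ decreases to $\sigma_v=a_v+\pi/2$, where $a_v=\bar a(\infty)$.

The fan is *complete* if $\sigma_w\le\sigma_v$. It is *incomplete* if $\sigma_w=\bar\sigma(z_w)$ for some $z_w\in(z_1,\infty)$.

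Let $\delta^+$ be the solution of
$$\delta'=2\mathcal G\cot(\delta/2)-\sin\delta\tag{3}$$
with $\delta^+(z_1)=\delta_1$. As in the constructions of [LS], we assume that no vacuum forms where the two shocks meet:

**(N)** $\int_{z_1}^{z_m}\sin\delta^+\,dz=\omega-\delta_1$ for some finite $z_m\ge z_1$.

This is trivial in case I, and it always holds if $\gamma\le13/5$ (Section 7).

For incomplete fans we use one further condition. Put $\check a(z)=-\frac12\big(\delta_1+\delta^+(z)+\int_{z_1}^z\sin\delta^+\big)$.

**(W)** Each of $\ \min_{[z_1,z_w]}(\bar a+\Lambda)$, $\ \min_{[z_1,z_m]}(\check a+\Lambda)\ $ and $\ \delta_1-\omega\ $ exceeds $\sigma_w$.

### 1.2 Main theorem

**Theorem 1.** *Assume $u_0>N$, (E) and (N).*

1. *In cases I and II, a global solution exists whenever the fan is complete.*
2. *In cases I and II, a global solution exists whenever the fan is incomplete and (W) holds.*
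3. *Suppose the standing assumptions hold for $\tau_0=\tau_1^e$, and that $\mathcal G$ is also nondecreasing just below $z_1$. For $\tau_0<\tau_1^e$ sufficiently close to $\tau_1^e$, case III has a global solution whenever its corner fan is complete. For each $\sigma_w$ satisfying (W) at $\tau_0=\tau_1^e$, it also has one for all sufficiently close $\tau_0<\tau_1^e$.*

**Corollary 2.** *In case I, assume (E), $u_0>c(\tau_0)$ and $\mathcal G(z_1)\ge1-c(\tau_0)/u_0$. Then a global shock-free solution exists for every $\sigma_w\in(-\pi,0)$. This applies to every supersonic flow of a polytropic gas with $1<\gamma<3$.*

### 1.3 Previous results

For polytropic gases, Sheng and You [SY] solved the supersonic problem for a restricted range of data, and Lai and Sheng [LS2] treated $u_0\le c(\tau_0)$. Barthwal and Raja Sekhar [BR] treated convex gases with a complete fan and $\sigma_w>-\pi/2$. They allow nonmonotone $\mathcal G$ under further inequalities.

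The strongest results I know for cases I–III are the five global existence theorems of Lai and Sheng [LS].

| Configuration | Hypotheses in [LS] | Here |
|---|---|---|
| I, complete (Theorem 4.3) | $(h_{11}),(h_{12})$ | none |
| I, incomplete (Theorem 4.11) | $(h_{11}),(h_{13}),(h_{14})$ | (W), implied by $(h_{11})$ alone |
| II, complete (Theorem 5.4) | $(h_{21})$–$(h_{24})$ | none |
| II, incomplete (Theorem 5.10) | $(h_{21}),(h_{23})$–$(h_{26})$ | (W) |
| III, complete (Theorem 6.1) | $(h_{31})$–$(h_{34})$, $\tau_0$ near $\tau_1^e$ | $\tau_0$ near $\tau_1^e$ |
| III, incomplete | not treated | (W), $\tau_0$ near $\tau_1^e$ |

In our notation:

- $(h_{11})$ is the strict form of the inequality in Corollary 2.
- $(h_{12})$ says $\bar a+\Lambda>-\omega$ for all $z\ge z_1$.
- $(h_{14})$ says $|\sigma_w|<\Lambda(z_1)-\pi/2$.
- $(h_{23})$ and $(h_{25})$ say that the two minima in (W) exceed $\delta_1-\omega$.
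- $(h_{26})$ says $0<\delta_1-\omega-\sigma_w<\Lambda(z_1)-\pi/2$.

Thus $(h_{23})$, $(h_{25})$ and $(h_{26})$ imply (W). Both $(h_{14})$ and $(h_{26})$ force $\mathcal G(z_1)>1$, which we do not need. For $\gamma=1.4$ at Mach 2, the hypotheses of [LS] allow only deflections below about $11.5^\circ$. Corollary 2 allows all deflections below $180^\circ$.

We do not treat the Mach-like reflections left open in [LS], or the interactions in its Sections 7–11.

The transport equations for the characteristic angles, and their use in inverting the hodograph map, come from Li and Zheng [LZ]. The continuation of double-sonic shocks as post-sonic shocks is due to Lai [L]. The new ingredients are Lemma 5, Proposition 6 and the global inversion in Section 6. The two-point argument is in the spirit of Kruzhkov's doubling of variables and Glimm's approaching waves.

## 2. Characteristic coordinates

Write a supersonic pseudo-velocity as
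$$W=c\sec(\delta/2)\,e(\sigma),\qquad a=\sigma-\tfrac\delta2,\quad b=\sigma+\tfrac\delta2,\quad 0<\delta<\pi.$$
Angles are real numbers and are not reduced modulo $2\pi$. The characteristic directions are $T_+=e(a+\frac\pi2)$ and $T_-=e(b-\frac\pi2)$. Put
$$k=\tan\tfrac\delta2,\quad y=1-\cos\delta,\quad F=\frac{y-\mathcal G}{k},\quad K=\mathcal G-1+\frac Fk .$$
The function $F$ has the sign of $\delta-\Lambda$.

We solve the semilinear system
$$a_r=Fz_r,\qquad b_s=-Fz_s,\qquad z_{rs}=Kz_rz_s.\tag{4}$$
Its last equation makes the form
$$d\mathbf u=c\,z_r\,e(b)\,dr+c\,z_s\,e(a)\,ds\tag{5}$$
closed. Define $X=\mathbf u-W$ and $\varphi=-h-|W|^2/2$.

Differentiating $W\cdot e(a)=W\cdot e(b)=c$ gives
$$X_r=\frac{c\lambda}{\sin\delta}T_+,\quad X_s=\frac{c\mu}{\sin\delta}T_-,\qquad \lambda=\mathcal Gz_r-kb_r,\quad \mu=\mathcal Gz_s+ka_s.\tag{6}$$
Since $W\cdot d\mathbf u=c^2dz$, we also have
$$d\varphi=W\cdot dX=\tfrac12|W|^2(\lambda\,dr+\mu\,ds).\tag{7}$$
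Where $\lambda,\mu>0$, the map $X$ is locally invertible, and
$$D_X\mathbf u=\frac{z_r}\lambda\, e(b)\otimes e(b)+\frac{z_s}\mu\, e(a)\otimes e(a),\qquad W\cdot\nabla z=\frac{z_r}\lambda+\frac{z_s}\mu=\operatorname{div}\mathbf u.$$
Hence (1) holds there.

We need three more identities:
$$\delta_r=(2\mathcal G/k-\sin\delta)z_r-\lambda/k,\tag{8}$$
$$(a_s)_r=-F_\delta z_r\,a_s-\Big(\frac{\mathcal G'}k+\mathcal GF\,\frac{3-2y}y\Big)z_rz_s,\tag{9}$$
$$y\mu_r=\big[(\mathcal G-\sin^2\delta)z_r-\lambda\big]\mu+\mathcal Gz_s\lambda.\tag{10}$$
Equation (8) follows from (4) and (6). For (9), differentiate $a_r=Fz_r$ in $s$ and use
$$F_\delta=1-y+\mathcal G/y,\qquad K=(1-y)(1-2\mathcal G/y).$$
For (10), differentiate the definition of $\mu$ and use (8), (9) and $k_r=k\delta_r/\sin\delta$.

Every identity has a mirror image under $(r,s,a,b,\lambda,\mu)\mapsto(s,r,-b,-a,\mu,\lambda)$.

**Lemma 3.**

(a) *Solutions of (3) remain in $(0,\pi)$ and decrease strictly wherever $\delta\ge2\Lambda$. If $\delta\le2\Lambda$ at one point, then $\delta<2\Lambda$ afterwards. Also $\liminf_{z\to\infty}(2\Lambda-\delta)>0$.*

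(b) *The function $2(\bar\sigma-\bar a)$ solves (3) and exceeds $\delta^+$.*

(c) *Let $\delta^-$ solve $\delta'=-F$ with $\delta^-(z_1)=\delta_1$. If $\delta_1\ge2\Lambda(z_1)$, there is $z_*>z_1$ such that*
$$\Lambda<\delta^-\le\delta^+<\pi/2\ \text{ on }[z_1,z_*],\qquad \delta^+(z_*)<2\Lambda(z_*).$$
*Under (W) we may take $z_*<z_w$.*

*Proof.* The functions $q_\pm=\tan^2(\delta^\pm/2)$ satisfy the linear equations
$$q_+'=2\mathcal G+(2\mathcal G-2)q_+,\qquad q_-'=\mathcal G+(\mathcal G-2)q_-.$$
Positive solutions stay positive and finite. By (2), $\bar R^2/c^2$ solves the first equation, with a larger initial value than $q_+$. This proves (b).

The right side of (3) is $2\cot(\delta/2)(\mathcal G-\sin^2(\delta/2))$. If $2\Lambda\le\delta<\pi$, then $\mathcal G<1$ and
$$\sin^2(\delta/2)\ge\sin^2\Lambda=\mathcal G(2-\mathcal G)>\mathcal G.$$
Together with $\Lambda'\ge0$ and $2\Lambda_\infty>\pi$, this proves (a).

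In (c), initially $\delta^->\Lambda$ and $\mathcal G<1/2$. Let $z'$ be the first point where $\delta^-=\Lambda$ or $\mathcal G=1/2$. On $[z_1,z']$ we have $q_-\le q_+<1$ and
$$(q_+-3q_-)'=(\mathcal G-2)(q_+-3q_-)+\mathcal G(q_+-1).$$
Thus $q_+<3q_-$, which implies $\delta^+<2\delta^-$. Either alternative at $z'$ now gives $\delta^+(z')<2\Lambda(z')$.

Under (W), part (b) gives the same inequality at $z_w$. Take $z_*$ slightly below $z'$, or slightly below $\min(z',z_w)$. ∎

## 3. The data

We place the boundary of the known flow on a polygonal curve $\Gamma$ in the $(r,s)$-plane, traversed with $dr\ge0\ge ds$. It consists, in order, of:

- a vertical segment $\Gamma_S$, present only for incomplete fans;
- a vertical arc $\Gamma_L$;
- a compact middle part $\Gamma_0$;
- a horizontal ray $\Gamma_R$.

The data on each horizontal or vertical arc satisfy the tangential equations in (4)–(5). On $\Gamma_L$ and $\Gamma_R$ we use $z$, up to a translation, as the coordinate.

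### 3.1 Cases I and II

The leading fronts have normals $e(-\omega)$ and $e(0)$. They meet at $P=(u_0-N,\,N\tan(\omega/2))$. Behind them at $P$ we have $z=z_1$ and $\delta=\delta_1$, with $a=-\omega$ on the corner side and $b=0$ on the planar side.

**The arc $\Gamma_R$** is the characteristic from $P$ across the planar fan. On it,
$$b=0,\qquad \lambda=\mathcal G,\qquad \delta'=-F,\qquad X=(\mathbf u\cdot e(0)-c,\;ck).$$

**The arc $\Gamma_L$** is the characteristic from $P$ across the corner fan. On it, $a=\bar a$, $X=RT_+$ and $ck=\bar R-R$, with $0<R<\bar R$ initially. From (2) and (6),
$$\mu=\mathcal GR/\bar R,\qquad R'=-c\mu\cot\delta .$$
While $0<R<\bar R$, the mirror of (8) gives
$$\mathcal G-2k^2\le(k^2)'\le2\mathcal G(1+k^2).$$
The equation for $R$ preserves positivity. Hence $0<R<\bar R$ for all $z$, and $\delta$ has a positive lower bound. The same bounds on $(k^2)'$ hold on $\Gamma_R$.

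Moreover, $\bar R$ is increasing and bounded, $c\to0$, and $R$ increases whenever $R<\bar R-c$. Thus $\inf_{\Gamma_L}\mu>0$.

**The middle part $\Gamma_0$** is a point in case I. In case II it consists of a horizontal arc with $z_r>0$, followed by a vertical arc with $z_s>0$. These *centered arcs* have $X\equiv P$, so $\lambda=0$ on the first and $\mu=0$ on the second. On both, $\delta=\delta^+(z)$ for $z_1\le z\le z_m$. Their flow angles are, respectively,
$$\sigma=-\omega+\tfrac12\delta_1+\tfrac12\int_{z_1}^z\sin\delta^+,\qquad \sigma=-\tfrac12\delta_1-\tfrac12\int_{z_1}^z\sin\delta^+ .$$
By (N) the arcs join at $z_m$, and $\sigma$ increases along $\Gamma_0$. On the horizontal arc $b\ge\delta_1-\omega$. On the vertical arc $a=\check a$.

### 3.2 Case III

Let $z_e=\log\tau_1^e$ and $\nu=z_e-\log\tau_0$. The symbols $z_1,\omega,\delta_1,\delta^\pm$ refer to the limiting data $\tau_0=\tau_1^e$. Throughout the paper, $o(1)$ tends to zero with $\nu$ in case III and equals zero in cases I and II.

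Since $\mathcal G(z_e)>0$, the two leading fans extend a little beyond $z_e$. Their cross characteristics, parametrized by $z-\log\tau_0$, give Goursat data for (4). There is a smooth local solution on a square independent of $\nu$. It depends smoothly on $\nu$ and has $z_r,z_s,\lambda,\mu>0$. Mark this front flow by the subscript $f$. The straight shocks reach it at $(0,\nu)$ and $(\nu,0)$.

The back value $z_b=\log\psi(e^{z_f})$ satisfies
$$c(z_b)^2-N^2+2h(z_b)-2h(z_f)=0,\qquad N=c(z_b)e^{z_f-z_b}.$$
The partial derivatives of the left side in $z_b$ and $z_f$ are $-2\mathcal G(z_b)(c(z_b)^2-N^2)\ne0$ and $2(c_f^2-N^2)$. Thus $z_b$ and $N$ extend smoothly across $z_f=z_e$, where $z_b'=0$ and $N'=N=c_f$.

Put $\alpha=\sigma_f-\arccos(N/|W_f|)$. Continue the first shock with normal $e(\alpha)$, that is, along
$$\lambda_f\sin(\alpha-a_f)\,dr+\mu_f\sin(b_f-\alpha)\,ds=0.$$
Since $\alpha=a_f$ where $z_f=z_e$, its slope is $O(\nu)$ on $[0,2\nu]^2$. Hence $z_f$ increases along it, and the shock is admissible. The second shock is constructed symmetrically. The two meet at a point $(\nu,\nu)+O(\nu^2)$.

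Behind the first shock, $a=\alpha$ and $\mathbf u=\mathbf u_f+Je(\alpha)$, where $J=c(z_b)-N>0$. Let a dot denote differentiation along the shock. Place it on a segment of slope $-1$, and define $z_r,z_s$ there by
$$\dot{\mathbf u}=c\,(z_re(b)-z_se(a)).$$
Continuity of $\varphi$ gives $W\cdot\dot{\mathbf u}=c^2\dot z$. This is the compatibility condition $\dot z=z_r-z_s$.

At the starting point, differentiation of $W_f\cdot e(\alpha)=N$ gives $k_f\dot\alpha=y_f\dot z_f>0$. Therefore
$$c\,z_r\sin\delta=\dot{\mathbf u}\cdot T_+=c_f\dot z_f\sin\delta_f+J\dot\alpha>0,\qquad z_s=z_r.$$
For small $\nu$, continuity gives $z_r,z_s>0$ on the whole arc. Since $\dot X$ is a positive multiple of $T_+$, we have $\lambda>0=\mu$. On the second shock, $\mu>0=\lambda$.

The two back states at the meeting point are mirror images, and they converge to those of case II. By (N), they are joined by centered arcs. Thus $\Gamma_0$ consists of a diagonal, two centered arcs, and another diagonal. The diagonals have length $o(1)$ and carry data with bounded first derivatives.

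The arcs $\Gamma_L$ and $\Gamma_R$ cross the trailing fans as before. Their initial values, including those in (2), change by $o(1)$.

### 3.3 The ramp

For an incomplete fan, $\Gamma_L$ ends at a point $E$ with $z=z_w$. By (W), $b>\sigma_w$ at its lower end. If $b=\sigma_w$ later, then (W) gives $\delta<\Lambda$ and hence $b_s>0$. Therefore $b(E)>\sigma_w$. Also $\sigma(E)<\sigma_w$, since $R>0$.

On $\Gamma_S$, which runs upward from $E$, keep $z,\mathbf u,b$ constant and increase $a$ until $\sigma=\sigma_w$. Call the endpoint $H$. Then $\mu>0$ on $\Gamma_S$, and $\delta(H)=2(b(E)-\sigma_w)>0$.

The point $X(H)$ lies on the line of the ramp. It lies on the ramp itself, because $X\cdot e(b)$ is constant and positive on $\Gamma_S$. The flow is constant in the triangle with vertices $0,X(E),X(H)$.

The *wall* in the $(r,s)$-plane is the ray of slope $1$ from $H$. On it we impose
$$\sigma=\sigma_w,\qquad z_s=z_r.$$
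By (5) and (6), $\mathbf u$ and $X$ then remain on the line of the ramp, and $\lambda=\mu$.

Let $\mathcal D$ be the closed region above and to the right of $\Gamma$, and below the wall if there is one.

## 4. The two-point principle

The *past* of $Y\in\mathcal D$ is the set of points of $\mathcal D$ with $r\le r(Y)$ and $s\le s(Y)$. A *past set* is a compact subset of $\mathcal D$ containing the bounded arcs of $\Gamma$ and the past of each of its points. Write
$$(r,s)\preceq(r',s')\quad\text{if }r\le r'\text{ and }s\ge s'.$$

In this section we consider a continuous, piecewise smooth solution with $0<\delta<\pi$ on a past set $\mathcal K$. All constants are independent of $\mathcal K$.

**Lemma 4.** *We have $z_r,z_s,\lambda,\mu\ge0$. Outside $\Gamma_0$ we have $\lambda,\mu>0$.*

*Proof.* The last equation in (4) preserves the signs of $z_r$ and $z_s$. Regard (10) and its mirror as a linear system for $(\lambda,\mu)$. Its off-diagonal coefficients are nonnegative, so iteration of the integral equations gives $\lambda,\mu\ge0$.

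On a horizontal line, $\mu$ stays positive once it is positive, and it becomes positive as soon as $z_s\lambda>0$. The mirror statement holds for $\lambda$.

Lines issuing from $\Gamma_S$, $\Gamma_L$ or $\Gamma_R$ start with a positive value. On a shock one of $\lambda,\mu$ is positive, so the other becomes positive immediately. Lines issuing from a centered arc immediately cross lines of these kinds. Lines issuing from the wall start with $\mu=\lambda>0$. ∎

**Lemma 5.** *There are $\eta\in(0,\pi/4)$, a solution $\hat\delta$ of (3), and $z_*\in[-\infty,\infty)$, with $z_*<z_w$ for incomplete fans, such that the following hold. Put $\mathcal A=\Gamma_0\cup(\mathcal K\cap\{z\le z_*\})$.*

(i) *$\delta\le\hat\delta(z)$ everywhere, and $\delta\le2\Lambda-2\eta$ where $z\ge z_*$.*

(ii) *$\delta\ge2\eta$ on $\mathcal A\cup\Gamma_L\cup\Gamma_R$.*

(iii) *$\sigma(Y')\ge\sigma(Y)-\eta$ whenever $Y\preceq Y'$ lie in $\mathcal A$.*

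*Proof.* If $\delta_1<2\Lambda(z_1)$, put $z_*=-\infty$. Otherwise take $z_*$ from Lemma 3(c). Choose $\hat\delta(z_1)$ slightly greater than $\delta_1$.

Every point is reached by a forward horizontal and vertical path from a point where $(z,\delta)=(z_1,\delta_1)+o(1)$. Along this path, (8), its mirror and Lemma 4 give $\delta\le\hat\delta(z)$. Lemma 3(a) now gives (i).

If $z_*=-\infty$, then (ii) and (iii) follow from Section 3. Assume from now on that $z_*$ is finite.

Take a point with $z\le z_*$ in whose past $\delta\ge\Lambda$. In that past $\delta<\pi/2$, so $F\ge0$, $F_\delta>0$ and $3-2y>0$. By (9), the positive part of $a_s$ is nonincreasing in $r$. We have $a_s<0$ on $\Gamma_L$ and on the vertical centered arc, while the diagonals have length $o(1)$. With the mirror argument, this gives
$$a_s\le\epsilon_1(s),\qquad b_r\ge-\epsilon_2(r),\qquad \epsilon_j\ge0,\quad \int\epsilon_j=o(1).\tag{11}$$
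Consequently
$$\delta_s\ge-Fz_s-\epsilon_1,\qquad \delta_r\ge-Fz_r-\epsilon_2.$$
Comparison along a forward path yields $\delta\ge\delta^-(z)-o(1)>\Lambda$ at our point.

There is therefore no first point of $\{z\le z_*\}$, ordered by $r+s$, at which $\delta=\Lambda$. So $\delta>\Lambda$ and (11) hold throughout that set. Together with Section 3, this proves (ii).

We also obtain $2\sigma_s\le\epsilon_1$ and $2\sigma_r\ge-\epsilon_2$ there. Given $Y\preceq Y'$ in $\mathcal A$, go down from $Y$ to the height of $Y'$, following $\Gamma_0$ if it is met, and then go right. This path stays in $\mathcal A$, and $\sigma$ decreases along it by at most $o(1)$. This proves (iii). ∎

Define
$$g=\min(\tfrac\delta2,\Lambda-\tfrac\delta2)\quad(z\ge z_*),\qquad g=\max\{\eta,\min(\tfrac\delta2,\Lambda-\tfrac\delta2)\}\quad(z\le z_*).$$
By Lemma 5 the definitions agree at $z_*$, and $g\ge\eta$ on $\mathcal A\cup\Gamma_L\cup\Gamma_R$. Everywhere, $g\le\min(\delta,\Lambda_\infty)/2$. Put
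$$M=\sigma-g\ge a,\qquad m=\sigma+g\le b.$$

Where $z\ge z_*$, these are $M=\max(a,b-\Lambda)$ and $m=\min(b,a+\Lambda)$. By (4) and (E),
$$\begin{aligned}
\delta\le\Lambda:&\quad M=a,\ \ a_r\le0; &&\quad m=b,\ \ b_s\ge0;\\
\delta\ge\Lambda:&\quad M=b-\Lambda,\ \ (b-\Lambda)_s\le0; &&\quad m=a+\Lambda,\ \ (a+\Lambda)_r\ge0.
\end{aligned}\tag{12}$$
The four differential inequalities also hold where $z<z_*$.

**Proposition 6.** *There is $\eta_0>0$ such that*
$$m(Y')-M(Y)\ge\eta_0\qquad\text{whenever }Y\preceq Y'.\tag{13}$$
*In particular $\delta\ge\eta_0$. For incomplete fans, also $m\ge\sigma_w+\eta_0$.*

*Proof.* **The wall.** Suppose the fan is incomplete. For $\varepsilon>0$, minimize $\min(b,a+\Lambda)+\varepsilon(r+s)$ over $\mathcal K$.

If $\delta\le\Lambda$ at the minimum, (12) shows that the point cannot be moved down. It therefore lies on a horizontal or diagonal arc of $\Gamma$, where $b\ge\delta_1-\omega-o(1)$.

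If $\delta>\Lambda$, the point cannot be moved left. It lies either on a vertical or diagonal arc, where (W) bounds $a+\Lambda$, or on the wall. On the wall,
$$a+\Lambda=\sigma_w+\Lambda-\delta/2\ge\sigma_w+\eta.$$

Letting $\varepsilon\to0$ and using (W) gives $m\ge\sigma_w+\eta_0$ for some $\eta_0\in(0,\eta]$. On the wall, $M=2\sigma_w-m<\sigma_w$. The same upper bound holds on $\Gamma_S$, where $M$ is nondecreasing towards $H$. So (13) holds whenever $Y$ lies on the wall or on $\Gamma_S$. If $Y'$ lies on one of these, then so does $Y$.

For complete fans put $\eta_0=\eta$.

**Pairs in $\mathcal B=\mathcal A\cup\Gamma_L\cup\Gamma_R$.** On $\Gamma_L\setminus\mathcal A$, the function $M$ is nonincreasing in $s$, by $a_s<0$ and (12). On $\Gamma_R\setminus\mathcal A$, the function $m$ is nondecreasing in $r$, by $b=0$ and (12).

Slide $Y$ down $\Gamma_L\setminus\mathcal A$ if it lies there, and slide $Y'$ left along $\Gamma_R\setminus\mathcal A$ if it lies there. This does not increase $m(Y')-M(Y)$. It preserves the order until the points coincide, because a coordinate line transverse to either arc contains no other point of $\mathcal B$.

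We end with $Y=Y'$, or with both points in $\mathcal A$. By Lemma 5,
$$m(Y')-M(Y)=\sigma(Y')-\sigma(Y)+g(Y)+g(Y')\ge\eta .$$

**General pairs.** Minimize
$$m(Y')-M(Y)+\varepsilon(r+s+r'+s')$$
over $Y=(r,s)\preceq Y'=(r',s')$ in $\mathcal K$. It suffices to prove (13) at a minimizing pair and then let $\varepsilon\to0$. We may assume that neither point lies on the wall or on $\Gamma_S$, and that at least one lies outside $\mathcal B$.

Suppose $Y\notin\mathcal B$. Moving $Y$ left preserves the order, so minimality and (12) force $\delta(Y)>\Lambda$. Moving $Y$ down would then lower the function, so that move must violate the order. Hence $s=s'$. This puts $Y$ in the past of $Y'$. Since $\mathcal B$ contains the past of each of its points, $Y'\notin\mathcal B$.

Symmetrically, $Y'\notin\mathcal B$ forces $r=r'$ and $Y\notin\mathcal B$. Thus $Y=Y'$, and Lemma 5(i) gives
$$m(Y')-M(Y)=2\Lambda-\delta\ge2\eta.\qquad∎$$

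## 5. Existence up to vacuum

**Proposition 7.** *There is a solution on a relatively open set $\Omega\subset\mathcal D$ such that $\{z\le Z\}$ is a past set for every large $Z$. Moreover, $W\to0$ uniformly as $z\to\infty$.*

*Proof.* Fix $Z$. By Lemma 5(i) and Proposition 6, on past sets with $z\le Z$ the pair $(\delta,z)$ lies in a fixed compact set $\mathcal E\subset(0,\pi)\times\mathbb R$. Multiply $F$ and $K$ by a smooth, compactly supported cutoff equal to $1$ on an open neighbourhood $U$ of $\mathcal E$.

The modified equations form a semilinear first-order system for $(a,b,z,z_r,z_s)$, whose characteristics are the coordinate lines. Divide $\mathcal D$ by the coordinate lines through the vertices of $\Gamma$ and by their reflections at the wall. On successive cells we have a Goursat, Cauchy or mixed problem. Each has a unique smooth solution for as long as the unknowns remain bounded [LY].

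The quantities $z_r,z_s$ remain nonnegative. Where $z_r>0$,
$$|\partial_s\log z_r|\le C\,\mathbf 1_{\{|z|\le C\}}\,z_s,$$
and the right side has bounded integral in $s$. This bounds $z_r$, and the mirror estimate then bounds $z_s$. Hence the modified solution exists on all of $\mathcal D$.

Its set $\{z\le Z\}$ is compact, because $z\to\infty$ on the unbounded arcs of $\Gamma$. Suppose $(\delta,z)\notin U$ at some point of this set, and take such a point with least $r+s$. It is a limit of points whose pasts carry a solution of the unmodified system. Thus $(\delta,z)\in\mathcal E$ there, a contradiction. By uniqueness, the solutions for different $Z$ fit together.

It remains to estimate $W$. Choose $Z_0$ above all values of $z$ on the bounded arcs of $\Gamma$, with $\mathcal G(Z_0)\ge1$. For small $\theta\in(0,7/8)$, put $\tilde\lambda=\lambda-\theta z_r$ and $\tilde\mu=\mu-\theta z_s$. Both are nonnegative on $\{z=Z_0\}$. Also $\tilde\lambda\ge0$ on $\Gamma_R$ and $\tilde\mu\ge0$ on $\Gamma_L$. From (10),
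$$\begin{aligned}
y\tilde\mu_r={}&\big[(\mathcal G-\sin^2\delta)z_r-\lambda\big]\tilde\mu+(\mathcal G-\theta)z_s\tilde\lambda\\
&+\theta z_rz_s\big[(3-2y)(\mathcal G-y)+\mathcal G-\theta\big].
\end{aligned}$$
For $1\le\mathcal G\le2$ we have $(3-2y)(\mathcal G-y)\ge-1/8$, so the last term is nonnegative. As in Lemma 4, $\tilde\lambda,\tilde\mu\ge0$ on $\{z\ge Z_0\}$.

By (7), along forward characteristics in this set,
$$d|W|^2\le(2c^2-\theta|W|^2)\,dz.$$
Since $c\to0$, the assertion follows. ∎

## 6. The physical plane

The characteristics may turn through more than $\pi$. We must therefore prove that $X$ is injective and that the gas stays on the correct side of the ramp.

In the interior of $\Omega$, the map $X$ is locally bi-Lipschitz. This includes the cell boundaries, since $T_\pm$ are continuous and independent and $\lambda,\mu$ have positive one-sided values.

### 6.1 Level curves

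We have $\varphi<0$, and $\varphi\to0$ as $z\to\infty$. The sets $\Omega_\varepsilon=\{\varphi\le-\varepsilon\}$ are therefore compact and exhaust $\Omega$.

For small $\varepsilon$, (7) shows that $\{\varphi=-\varepsilon\}$ is a Lipschitz arc ordered by $\preceq$. It runs from $\Gamma_L$, or from the wall, to $\Gamma_R$. Its image $\mathcal C_\varepsilon$ has unit tangent $e(\sigma+\pi/2)$.

Put $\chi_0=a_v$ for complete fans and $\chi_0=\sigma_w$ otherwise. In both cases $\chi_0>-3\pi/2$. Proposition 6, applied with one point on $\Gamma_L$ or $\Gamma_R$, and its wall estimate give
$$m>\chi_0,\qquad M<0.\tag{14}$$

Along the level arc, let $\chi$ be the running maximum of $\max(\chi_0,M)$. This function is Lipschitz and nondecreasing. By (13), $M\le\chi\le m$. Hence
$$\chi_0\le\chi<0,\qquad |\chi-\sigma|\le\Lambda_\infty/2<\pi/2.\tag{15}$$

### 6.2 Injectivity

Parametrize $\mathcal C_\varepsilon$ by arclength $\ell$ and attach the rays
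$$(t,\ell)\mapsto X(\ell)+t\,e(\chi(\ell)),\qquad t\ge0.$$
By (15), this map has Jacobian $\cos(\sigma-\chi)+t\chi_\ell>0$.

Consider the following pieces:

1. The regions of the known flow, restricted to $\arg X\le\pi/2$. Fans that reach vacuum are cut off along the straight characteristics through the endpoints of $\mathcal C_\varepsilon$.
2. The map $X$ on $\Omega_\varepsilon$.
3. The ray map.
4. Two plane sectors at the endpoints of $\mathcal C_\varepsilon$. They fill the directions from $\chi_0$ to the first value of $\chi$, and from its last value to $\pi/2$.

Each piece is parametrized by a proper, locally Lipschitz map whose Jacobian has constant sign. By the area formula and Stokes' theorem, the distributional gradient of its multiplicity function is determined by its oriented boundary.

Adjacent pieces lie on opposite sides of their common edge. Along $X(\Gamma)$ this follows from (6), and along $\mathcal C_\varepsilon$ it follows from (15). The centered arcs map to a point. Hence all interior edges cancel.

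For an incomplete fan, the remaining boundary is the positive vertical axis together with the ramp. For a complete fan, it is that axis, the segment from $0$ to the first endpoint of $\mathcal C_\varepsilon$, and the ray from that endpoint in direction $e(a_v)$. In both cases this is a simple curve. Let $\mathcal R$ be the closed region it bounds on the side of the first quadrant.

The total multiplicity differs from $\mathbf 1_{\mathcal R}$ by a constant. Both vanish at distant points with polar angle slightly above $\pi/2$, because $\chi_0>-3\pi/2$. Thus the total multiplicity equals $\mathbf 1_{\mathcal R}$ almost everywhere.

Since $X$ is open in the interior, it is injective there, and its image does not overlap the other pieces. For incomplete fans it also lies in the sector $\sigma_w\le\arg X\le\pi/2$.

### 6.3 For a complete fan, the gas stays in $\arg X\ge\sigma_v$

Let $n=e(a_v)$, and let $\mathcal Q$ be the part of $\mathcal R$ outside the sector $\sigma_v\le\arg X\le\pi/2$. It is relatively open in $\mathcal R$. The function $X\cdot n$ is positive on $\mathcal Q$ and zero on its relative boundary.

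Suppose $X(\Omega_\varepsilon)$ meets $\mathcal Q$. Then $X\cdot n$ has a positive local maximum on $\Omega_\varepsilon$ at a point $Y_*$ with $X(Y_*)\in\mathcal Q$. This point is not on $\Gamma$. Since $\nabla\varphi=W$, the vector $W(Y_*)$ is a positive multiple of $n$. By (14),
$$a_v-\pi/2<\sigma<\pi/2<a_v+2\pi,$$
so $\sigma(Y_*)=a_v$. We will show that $\mathbf u(Y_*)\cdot n<0$, which contradicts $X(Y_*)\cdot n>0$.

By (13) and $\delta<\pi$, all points $Y\preceq Y_*$ satisfy
$$a<a_v+\tfrac\pi2,\qquad \sigma<a_v+\pi,\qquad b<a_v+\tfrac{3\pi}2.\tag{16}$$

Let $Y_0\in\Gamma$ be the left endpoint of the horizontal line through $Y_*$. Put $Y_1=Y_0$ if $Y_0\in\Gamma_L$. Otherwise let $Y_1$ be the lower end of $\Gamma_L$. Define
$$\kappa=\cos(a(Y_1)-a_v)>0,\qquad f=\mathbf u\cdot n+\kappa\int_z^\infty c .$$
Since $\bar{\mathbf u}(\infty)\cdot n=0$ and $\bar a$ decreases strictly,
$$f(Y_1)=\int_{z(Y_1)}^\infty c\,\big[\kappa-\cos(\bar a-a_v)\big]\,dz<0.\tag{17}$$

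For $Y_1\preceq Y\preceq Y_*$, (13) gives $b(Y)>a(Y_1)$. With (16), this implies $\cos(b-a_v)\le\kappa$, so $f_r\le0$. In particular $f(Y_*)\le f(Y_0)$, and we are done if $Y_0=Y_1$.

Suppose $Y_0$ lies on the vertical centered arc. Let $Y_2$ be the point of the horizontal centered arc with the same $z$. The two points have the same $X$ and $|W|$, and
$$a_v<\sigma(Y_2)\le\sigma(Y_0)<a_v+\pi.$$
Therefore $f(Y_0)\le f(Y_2)\le f(Y_1)+o(1)$.

If $Y_0$ lies on a diagonal, replace it by the upper endpoint of that diagonal. This changes $f$ by $o(1)$ and reduces to the preceding estimates.

In these last two situations $z(Y_1)=z_1$, so (17) stays bounded away from zero as $\nu\to0$. In every case $\mathbf u(Y_*)\cdot n\le f(Y_*)<0$, as required.

### 6.4 Proof of Theorem 1

We have shown that the known flow and $X(\Omega)$ fit together without overlap inside the physical sector. Their union is relatively open away from the corner. Indeed, the multiplicity of pieces 1 and 2 is locally constant off their outer boundary, and the constant state continues across the vertical axis.

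By (15), each $\mathcal C_\varepsilon$ splits into a bounded number of arcs on which $\chi$ varies by at most $(\pi-\Lambda_\infty)/4$. Each arc is a graph, in rotated coordinates, with a uniform Lipschitz constant. The curves are uniformly bounded, by (5), $\int^\infty c<\infty$ and Proposition 7. A subsequence therefore converges to a finite union $\mathcal V$ of Lipschitz graphs.

Every point outside $\Omega_\varepsilon$ is reached from $\{\varphi=-\varepsilon\}$ along forward characteristics. By (5) and Proposition 7, its image is within a distance of $\mathcal C_\varepsilon$ that tends to zero with $\varepsilon$. Thus $\mathcal V$ is exactly the limit set of $X$ as $z\to\infty$, and $\rho,W\to0$ there. The rest of the vacuum boundary consists of the straight edges of the fans, where $\rho$ and the normal component of $W$ vanish.

Equations (1) hold on each cell and in the known flow. The function $\varphi$ and the normal mass flux are continuous across all interfaces. The flux through the walls is zero, and it is bounded near the centers of the fans.

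Apply Stokes' theorem on the truncated pieces, using the coordinates $(r,s)$ in $\Omega_\varepsilon$. The terms on $\mathcal C_\varepsilon$ and on the straight cuts tend to zero, because $\rho\to0$ and their lengths are locally bounded. This gives the weak mass equation with the slip condition.

The gas region is bounded to the right, and its part below the horizontal axis is bounded. Hence the initial data are attained as $t\to0$, by bounded convergence. The shocks are admissible and the flow is pseudo-supersonic by construction. This proves Theorem 1. ∎

## 7. The remaining hypotheses

**Proof of Corollary 2.** In case I, $z_m=z_1$ and $\delta_1=\omega$, so (W) reduces to its first inequality. The hypothesis says that $\bar\sigma-\bar a=\omega\le\Lambda$ at $z_1$. By Lemma 3(a) and (b), $\bar\sigma-\bar a<\Lambda$ for $z>z_1$. Hence
$$\bar a+\Lambda\ge\bar\sigma\ge\sigma_w\quad\text{on }[z_1,z_w],$$
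and at each point at least one inequality is strict. Thus (W) holds for every incomplete fan, and Theorem 1 covers all angles. For a polytropic gas, $\mathcal G=(\gamma+1)/2>1$. ∎

**Condition (N) holds if $\gamma\le13/5$.** In this case $\mathcal G\le9/5$. Put
$$j(\delta)=\frac{\sin^2(\delta/2)}{9/5-\sin^2(\delta/2)}.$$
Equation (3) gives $\sin\delta^+\ge j(\delta^+)(\delta^+)'$. Also $\delta^+\to\pi$, and $j\le1$ on $[0,\pi/2]$. Therefore
$$\delta_1+\int_{z_1}^\infty\sin\delta^+\,dz\ \ge\ \int_0^\pi j=\frac\pi2>\omega .$$

**For $\sigma_w\le-\omega$, only the first inequality in (W) needs checking.** Lemma 3(a) gives $\delta^+\le\max(\delta_1,2\Lambda)$. Thus, on $[z_1,z_m]$,
$$\check a+\Lambda\ge-\tfrac\omega2-\tfrac12\delta^++\Lambda>-\omega.$$
Also $\delta_1-\omega>-\omega$.

**Some condition is necessary for this wave pattern when the fan is incomplete.** In case I, $b=\bar\sigma=0$ at the lower end of $\Gamma_L$, and there
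$$(b-\bar\sigma)'=-F+\sin\omega\cos\omega=\cot\tfrac\omega2\,\Big[\mathcal G(z_1)-\big(1-c(\tau_0)/u_0\big)^2\Big].$$
If the bracket is negative, then $b(E)<\sigma_w$ for all small deflections. The straight characteristic from $X(E)$ then becomes sonic before it reaches the ramp. So the threshold $1-c(\tau_0)/u_0$ in Corollary 2 cannot be lowered below its square for solutions with this structure.

## References

[BR] R. Barthwal and T. Raja Sekhar, *Existence of solutions to gas expansion problem through a sharp corner for 2-D Euler equations with general equation of state*, arXiv:2110.08463.

[L] G. Lai, *On the expansion of a wedge of van der Waals gas into vacuum III: interaction of fan-shock-fan composite waves*, arXiv:2505.09072.

[LS] G. Lai and W. Sheng, *Wave interactions for the two-dimensional self-similar Euler equations of nonconvex gases*, arXiv:2611.31980.

[LS2] G. Lai and W. Sheng, *Two-dimensional pseudosteady flows around a sharp corner*, Arch. Ration. Mech. Anal. 241 (2021).

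[LY] T.-T. Li and W.-C. Yu, *Boundary Value Problems for Quasilinear Hyperbolic Systems*, Duke University, 1985.

[LZ] J. Li and Y. Zheng, *Interaction of rarefaction waves of the two-dimensional self-similar Euler equations*, Arch. Ration. Mech. Anal. 193 (2009), 623–657.

[SY] W. Sheng and S. You, *Interaction of a centered simple wave and a planar rarefaction wave of the two-dimensional Euler equations for pseudo-steady compressible flow*, J. Math. Pures Appl. 114 (2018).
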